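\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Stable Vectors in Hilbert Space:\\ Exponents, Their Spectra, and Stability without an Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study operator-stable laws on an infinite-dimensional separable Hilbert space, with no compactness or contraction hypothesis on the rescaling operators. We give a necessary and sufficient condition for an operator, bounded or not, to be an exponent of a full law, and a canonical form for all laws with a given exponent. We then determine the possible spectra. They are exactly the closed, conjugation-invariant subsets of a vertical strip whose bounded connected components all meet the half-plane $\re z\ge 1/2$. We also show that the groups of scale factors of full infinitely divisible laws are exactly the $\sigma$-compact subgroups of $(0,\infty)$, and that a law may admit every scale factor and still have no exponent.
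\end{abstract}

\section{Introduction and notation}

Schertzer, Larchev\^eque, Duan and Lovejoy \cite{SLDL} call a random vector $X$ in a real Hilbert space stable if the sum of $n$ independent copies is distributed as $a(n)X+\gamma(n)$, with $a(n)$ a bounded operator. They argue that $a(n)=n^{E}$, where $E=\alpha^{-1}$ is the inverse of an operator-valued stability index. Their main result (their Corollary 3) is an integral formula for the characteristic function, subject to the constraint
\begin{equation}\label{old}
\re\Spec(\alpha)\subset(0,2].
\end{equation}

In $\R^d$ these are the operator-stable laws of Sharpe \cite{Sharpe}, whose structure is fully known \cite{JM,MS}. A full law has an exponent $E$, the spectrum of $E$ lies in $\re z\ge1/2$, and the L\'evy measure has a polar form. In infinite dimension, the results known to us recover this picture under additional hypotheses. Krakowiak \cite{Kra} imposes a compactness condition on the norming operators and obtains a bounded exponent with $\lambda^E\to0$ as $\lambda\to0$. Jurek \cite{Jurek} constructs polar coordinates for contracting groups of this kind. See also Siegel \cite{Siegel}.

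We drop these hypotheses and settle each of the three steps of \cite{SLDL}.
\begin{itemize}
\item \emph{The generator.} It need not exist. Theorem \ref{groups} lists all possible groups of scale factors. Theorem \ref{noexp} gives a law that has every scale factor and no exponent.
\item \emph{The characteristic function.} Theorem \ref{canon} gives its form for every strongly continuous group. Corollary \ref{criterion} decides which generators are exponents of full laws.
\item \emph{The spectrum.} Theorem \ref{spectrum}, our main result, replaces \eqref{old} and Sharpe's half-plane by a necessary and sufficient condition. Theorem \ref{gauss} does the same for bounded exponents of Gaussian laws.
\end{itemize}
To our knowledge Theorems \ref{groups}, \ref{noexp}, \ref{spectrum} and \ref{gauss} and Corollary \ref{criterion} are new. Theorem \ref{canon} refines known techniques, which are credited where they are used.

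Throughout, $H$ is a real separable Hilbert space with scalar product $(x,y)$ and norm $|x|$. Its complexification is $H_\C$, and $(q,v)=(q,\re v)+i(q,\im v)$ for $q\in H$, $v\in H_\C$. The operator norm is written $|A|$, and $GL(H)$ is the group of bounded invertible operators. Spectra and eigenvectors refer to $H_\C$. We write $A\mu$ for the image of a measure $\mu$, and $\mu\simeq\nu$ when $\mu$ is a translate of $\nu$. Finally,
\[
h(x)=\min(1,|x|^2),\qquad L=\{z\in\C:\re z=1/2\}.
\]

\section{A generalized scale for an arbitrary dilation}

\begin{definition}
A \emph{dilation} is a strongly continuous homomorphism $\lambda\mapsto T_\lambda$ from $(0,\infty)$ to $GL(H)$. We write $T_\lambda=\lambda^E$, where $E$ is the possibly unbounded generator of $s\mapsto T_{e^s}$.
\end{definition}

The set $\Spec(E)$ is closed, invariant under conjugation, and contained in a vertical strip \cite{EN}.

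The generalized scale of \cite{SLDL} is built from an increasing family of ellipsoids, which a general dilation does not possess. We use instead an integral along orbits, in the spirit of the norms in \cite[Prop.~4.3.4]{JM}, and allow it to be infinite.

\begin{definition}
The \emph{scale} of $x\in H$ and the \emph{unit sphere} are
\[
\|x\|=\int_0^\infty h(T_\lambda x)\frac{d\lambda}{\lambda^2}\in[0,\infty],
\qquad \partial B_1=\{u\in H:\|u\|=1\}.
\]
\end{definition}

\begin{lem}\label{scale}
The scale is a Borel function, vanishes only at $0$, and satisfies $\|T_rx\|=r\|x\|$. It is finite exactly on the linear subspace
\[
D_E=\Big\{x\in H:\int_0^1|T_\lambda x|^2\frac{d\lambda}{\lambda^2}<\infty\Big\}.
\]
\end{lem}

\begin{proof}
The first three assertions follow from Fatou's lemma, the invertibility of $T_\lambda$, and a change of variable. The scale is clearly finite on $D_E$.

Conversely, let $C=\sup_{1/2\le\lambda\le1}|T_\lambda|$. If $|T_rx|\ge1$, then $|T_\lambda x|\ge1/C$ for $\lambda\in[r,2r]$, so $\|x\|\ge1/(2rC^2)$. Hence $\|x\|<\infty$ forces $|T_rx|<1$ for all small $r$, and then $x\in D_E$.
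\end{proof}

Thus each nonzero $x\in D_E$ is uniquely of the form $T_\lambda u$ with $u\in\partial B_1$, namely with $\lambda=\|x\|$ and $u=u(x):=T_{1/\|x\|}x$.

A second subspace will carry the Gaussian part. Let $V_E\subset H_\C$ be the set of unit eigenvectors of $E$ with eigenvalue on $L$. Let $N_E\subset H$ be the closed span of their real and imaginary parts.

\section{L\'evy stable vectors and their exponents}

We use the L\'evy--Khintchine theorem in Hilbert space \cite[Ch.~VI]{Par}. A law $\mu$ is infinitely divisible if and only if $\hat\mu=e^K$ with
\begin{equation}\label{LK}
K(q)=i(q,b)-\tfrac12(Qq,q)+\int\psi(q,x)\,M(dx),
\end{equation}
where $\psi(q,x)=e^{i(q,x)}-1-i(q,x)1_{\{|x|\le1\}}$. Here $b\in H$, the operator $Q$ is positive and of trace class, $M(\{0\})=0$ and $\int h\,dM<\infty$. The triplet $(b,Q,M)$ is unique. The laws $\mu^t$ with characteristic functions $e^{tK}$ depend weakly continuously on $t>0$. By uniqueness, for $A\in GL(H)$,
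\begin{equation}\label{triplet}
A\mu\simeq\mu^t\iff AQA^*=tQ\ \text{ and }\ AM=tM.
\end{equation}

A law is \emph{full} if no closed affine hyperplane carries it. For \eqref{LK} this means that no $q\ne0$ satisfies both $(Qq,q)=0$ and $(q,x)=0$ for $M$-almost all $x$.

\begin{definition}
Let $\mu$ be infinitely divisible. Its \emph{group of scale factors} is
\[
\Lambda(\mu)=\{t>0:A\mu\simeq\mu^t\text{ for some }A\in GL(H)\}.
\]
The law is \emph{stable} if $\Lambda(\mu)$ contains all positive integers. The generator $E$ of a dilation is an \emph{exponent} of $\mu$ if $\lambda^E\mu\simeq\mu^\lambda$ for all $\lambda>0$.
\end{definition}

By \eqref{triplet}, $\Lambda(\mu)$ is a group. Stability is Definition 4 of \cite{SLDL} with invertible $a(n)$, in which case infinite divisibility is automatic. A law may have several exponents, and our statements concern all of them.

\section{Scaling law of the rescaling operators}

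For a full law on $\R^d$ the group $\Lambda(\mu)$ is closed, so it is $\{1\}$, $c^{\mathbb Z}$ or $(0,\infty)$. In the last case there is an exponent \cite{Sharpe,MS}. Both facts fail in infinite dimension.

\begin{theorem}\label{groups}
Let $\dim H=\infty$. A subgroup of $(0,\infty)$ equals $\Lambda(\mu)$ for some full infinitely divisible law $\mu$ on $H$ if and only if it is $\sigma$-compact.
\end{theorem}

\begin{theorem}\label{noexp}
Let $\dim H=\infty$. There are a full symmetric infinitely divisible law $\mu$ and commuting operators $A_t\in GL(H)$ such that
\[
A_t\mu=\mu^t,\qquad |A_t^{\pm1}|\le3\max(t,1/t)^2\qquad(t>0),
\]
but there is no homomorphism $t\mapsto A'_t$ from $(0,\infty)$ to $GL(H)$, continuous or not, with $A'_t\mu\simeq\mu^t$ for all $t$.
\end{theorem}

The proofs need two lemmas. The first is a convergence of types statement of the kind studied by Linde and Siegel \cite{LS}.

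\begin{lem}\label{types}
Let $\mu$ be full and infinitely divisible. Suppose that $|A_n^{\pm1}|\le k$, $A_n\mu\simeq\mu^{t_n}$ and $t_n\to t>0$. Then a subsequence of $(A_n)$ converges strongly to some $A\in GL(H)$ with $|A^{\pm1}|\le k$ and $A\mu\simeq\mu^t$.
\end{lem}

\begin{proof}
Let $X$ have law $\mu$, and choose $c_n$ so that $Y_n=A_nX+c_n$ has law $\mu^{t_n}$. The sequence $(Y_n)$ is tight, so $(c_n)$ is bounded. Along a subsequence, $c_n\to c$ weakly and $A_n\to A$ in the weak operator topology. Put $Y=AX+c$. Then $(q,Y_n)\to(q,Y)$ pointwise for every $q$, so $Y$ has law $\mu^t$.

The sequence $Y_n-Y$ is tight and its characteristic functions tend to $1$. It therefore tends to $0$ in probability, and almost surely along a further subsequence. The set $\{x:A_nx+c_n\to Ax+c\}$ is then an affine subspace of $\mu$-measure one. It is closed because $|A_n|\le k$, so it equals $H$ by fullness. Hence $A_n\to A$ strongly.

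The same argument applies to $A_n^{-1}$ and $1/t_n$, and the resulting strong limit is the inverse of $A$.
\end{proof}

The second lemma supplies laws whose rescaling operators can all be listed. Let $H=\bigoplus_{j\ge1}H_j$ be an orthogonal sum. On each $H_j$ take a strongly continuous group $(W^j_s)_{s\in\R}$ with $\sup_s|W^j_s|<\infty$, the bound being allowed to depend on $j$. Put
\[
a_j=1+1/j,\qquad T^j_\lambda=\lambda^{a_j}W^j_{\log\lambda}.
\]
Let $S_j\subset H_j\setminus\{0\}$ be a nonempty finite set. Assume that the $T^j$-orbits of its points are pairwise disjoint and together span a dense subspace of $H_j$. Since $a_j>1/2$, we can choose $c_j>0$ so small that
\begin{equation}\label{blocks}
M=\sum_jc_j\sum_{u\in S_j}\int_0^\infty\delta_{T^j_\lambda u}\frac{d\lambda}{\lambda^2}
\end{equation}
integrates $h$. The law $\mu$ with triplet $(0,0,M)$ is full.

\begin{lem}\label{rigid}
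For this law and $A\in GL(H)$, one has $A\mu\simeq\mu^t$ if and only if there are permutations $\pi_j$ of $S_j$ such that
\[
AT^j_\lambda u=T^j_{t\lambda}\pi_j(u)\qquad(j\ge1,\ u\in S_j,\ \lambda>0).
\]
\end{lem}

\begin{proof}
Sufficiency follows from \eqref{triplet} and a change of variable.

For necessity, note that $|T^j_\lambda u|/\lambda^{a_j}$ stays between two positive constants. So $\lambda\mapsto T^j_\lambda u$ has no period and is injective. It is also proper as a map into $H\setminus\{0\}$, hence a homeomorphism onto a closed subset of $H\setminus\{0\}$. These orbits form a locally finite family there, because $\operatorname{dist}(x,H_j)\to|x|$ as $j\to\infty$. They are therefore the connected components of $\operatorname{supp}M\setminus\{0\}$.

If $AM=tM$, then $A$ permutes these components. Thus for $u\in S_j$ we have $AT^j_\lambda u=T^k_{\varphi(\lambda)}u'$ for some $k$, some $u'\in S_k$ and some homeomorphism $\varphi$ of $(0,\infty)$. Since $\varphi(0+)=0$, it is increasing. Applying $AM=tM$ to the arc $\{T^k_ru':r>\varphi(\lambda)\}$ gives
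\[
c_j/\lambda=tc_k/\varphi(\lambda).
\]
So $\varphi$ is linear. As $|Ax|$ is comparable to $|x|$, this forces $a_j=a_k$. Hence $j=k$ and $\varphi(\lambda)=t\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
By Lemma \ref{types}, the set of $t\in[1/k,k]$ realized by some $A$ with $|A^{\pm1}|\le k$ is compact. Hence $\Lambda(\mu)$ is $\sigma$-compact.

Conversely, let $\Lambda$ be a $\sigma$-compact subgroup. Write $\Gamma=\log\Lambda=\bigcup_{n\ge1}C_n$ with $C_n=-C_n$ compact. Put $\ell(0)=0$ and, for $s\neq0$,
\[
\ell(s)=\inf\{n_1+\dots+n_m:s\in C_{n_1}+\dots+C_{n_m}\}.
\]
This function is even, subadditive, and finite exactly on $\Gamma$. Each set $\{\ell\le k\}$ is a finite union of compact sets. Define
\[
g_j(s)=\min\Big(j,\ \inf_y\big[\ell(y)+j|s-y|\big]\Big).
\]
Then $g_j$ is bounded, Lipschitz, even and subadditive, and $g_j(0)=0$. Moreover
\begin{equation}\label{detect}
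\sup_jg_j(s)<\infty\iff s\in\Gamma.
\end{equation}
One direction follows from $g_j\le\ell$. For the other, suppose $\sup_jg_j(s)<k$. For every $j>k$ the point $s$ is then within $k/j$ of the compact set $\{\ell\le k\}$, so it belongs to that set.

Take $H_j=L^2(\R,e^{2g_j(y)}dy)$ and $(W^j_sf)(y)=f(y-s)$. Then
\[
|W^j_s|=\exp\sup_y\big[g_j(y+s)-g_j(y)\big]=e^{g_j(s)}\le e^j.
\]
Let $S_j$ consist of the single function $e^{-y^2}$. Its Fourier transform has no zero and the norm of $H_j$ is equivalent to that of $L^2(\R)$, so its translates span a dense subspace.

By Lemma \ref{rigid}, $t\in\Lambda(\mu)$ if and only if $\bigoplus_jT^j_t$ is bounded with a bounded inverse. By \eqref{detect}, this holds if and only if $\log t\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noexp}]
Let $H_j$ be $\C$, regarded as a real Hilbert space with squared norm $x^2+j^2y^2$ at $x+iy$. Multiplication by $e^{i\theta}$ on $H_j$ has norm between $j|\sin\theta|$ and $1+j|\sin\theta|$. Let $W^j_s$ be multiplication by $e^{is}$, and let $S_j$ be the set of roots of unity of order dividing $2j$. The orbits are $2j$ disjoint logarithmic spirals. The law $\mu$ given by \eqref{blocks} is full and symmetric.

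Given $t>0$, choose $\omega_j\in S_j$ with $\omega_jt^{i}=e^{i\theta_j}$ and $|\theta_j|\le\pi/(2j)$. Let $A_t$ act on $H_j$ as multiplication by $t^{a_j}e^{i\theta_j}$. These operators commute, and they obey the stated bound because $1+\pi/2<3$. Lemma \ref{rigid}, with $\pi_j(u)=\omega_ju$, gives $A_t\mu\simeq\mu^t$. By symmetry the translation is zero.

Suppose that a homomorphism $t\mapsto A'_t$ exists. For each $j$, the permutations given by Lemma \ref{rigid} define a homomorphism from the divisible group $(0,\infty)$ to a finite group. Such a homomorphism is trivial. Hence $A'_t$ acts on $H_j$ as multiplication by $t^{a_j+i}$. For $t=e$ this gives $|A'_e|\ge j\sin1$ for every $j$, a contradiction.
\end{proof}

If a dilation satisfies $n^E\mu\simeq\mu^n$ for all integers $n\ge1$, with $\mu$ full, then $E$ is an exponent: pass to rationals by \eqref{triplet} and to reals by Lemma \ref{types}. So the formula $a(n)=n^E$ of \cite[Lemma 2]{SLDL} is impossible for the law of Theorem \ref{noexp}, and also for a full law with $\Lambda(\mu)=\mathbb Q\cap(0,\infty)$. In infinite dimension an exponent has to be assumed.

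The L\'evy process of Theorem \ref{noexp} is operator self-similar without an exponent. Positive results for such processes, under further hypotheses, are in \cite{MM}. The question behind Theorem \ref{noexp} was suggested by an analogous phenomenon for trace-scaling automorphisms of factors \cite{PV}.

\section{Characteristic function and L\'evy canonical measure}

From now on an exponent is given, and nothing is assumed about its spectrum.

\begin{theorem}\label{canon}
Let $T_\lambda=\lambda^E$ be any dilation. A law $\mu$ has exponent $E$ if and only if $\hat\mu=e^K$ with
\[
K(q)=i(q,b)-\frac12\int_{V_E}|(q,v)|^2\,\Pi(dv)
+\int_{\partial B_1}\Sigma(du)\int_0^\infty\psi(q,T_\lambda u)\frac{d\lambda}{\lambda^2},
\]
where $b\in H$ and $\Pi,\Sigma$ are finite positive Borel measures. Every such $b,\Pi,\Sigma$ occurs. The measure $\Sigma$ is determined by $\mu$, and its total mass is $\int h\,dM$.
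\end{theorem}

Evans and Molchanov \cite{EM} give polar decompositions of homogeneous measures on abstract spaces, with an integrability condition on the angular measure. With the present scale that condition reduces to finiteness of $\Sigma$. The Gaussian term is a continuous-time form of the link between invariant Gaussian measures and unimodular eigenvectors, due to Flytzanis \cite{Fly} and to Bayart and Grivaux (see \cite[Ch.~5]{BM}).

\begin{proof}
By \eqref{triplet}, we may treat $M$ and $Q$ separately.

\emph{The L\'evy measure.} Suppose that $T_\lambda M=\lambda M$ for all $\lambda$. Let $\rho:H\to[0,\infty]$ be a Borel function with $\rho(T_\lambda x)=\lambda\rho(x)$ and $0<\rho<\infty$ $M$-almost everywhere. For Borel $f\ge0$, Tonelli's theorem and the substitution $y=T_\lambda x$ give
\begin{equation}\label{transport}
\int_{\{1<\rho<\infty\}}\frac{M(dx)}{\rho(x)}\int_0^\infty f(T_\lambda x)\frac{d\lambda}{\lambda^2}
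=\int M(dy)\frac{f(y)}{\rho(y)}\int_0^{\rho(y)}d\lambda=\int f\,dM.
\end{equation}
One such function is
\[
\rho(x)=\Big(\int_0^\infty h(T_\lambda x)\,\lambda^{-3/2}d\lambda\Big)^2.
\]
Indeed, the integral over $[1,\infty)$ is at most $2$, and the integral over $(0,1)$ has $M$-integral $2\int h\,dM$.

With this $\rho$ and $f=h$, \eqref{transport} shows that $\|x\|<\infty$ almost everywhere on $\{1<\rho<\infty\}$. Applying $T_{1/n}$ for all $n$, we get $\|x\|<\infty$ almost everywhere on $H$.

We may therefore use \eqref{transport} with $\rho=\|\cdot\|$. Let $\Sigma$ be the image under $x\mapsto u(x)$ of the restriction of $M$ to $\{1<\|x\|<\infty\}$. Then \eqref{transport} reads
\begin{equation}\label{polar}
\int f\,dM=\int_{\partial B_1}\Sigma(du)\int_0^\infty f(T_\lambda u)\frac{d\lambda}{\lambda^2},
\end{equation}
and $f=h$ gives $\Sigma(\partial B_1)=\int h\,dM$.

Conversely, for any finite $\Sigma$, \eqref{polar} defines a measure that integrates $h$ and satisfies $T_\lambda M=\lambda M$. It determines $\Sigma$, since $\Sigma(B)=M\{x:1<\|x\|<\infty,\ u(x)\in B\}$.

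\emph{The covariance.} Put $W_s=e^{-s/2}T_{e^s}$ and suppose that $W_sQW_s^*=Q$. With $C=Q^{1/2}$ we have $|CW_s^*q|=|Cq|$. So $Cq\mapsto CW_s^*q$ extends to a strongly continuous orthogonal group on the closure of the range of $C$. By Stone's theorem, we may identify its complexification with multiplication by $e^{is\theta(\omega)}$ on some $L^2(m)$, with $\theta$ real.

Take an orthonormal basis $(q_n)$ of $H$ and set $k(\omega)=\sum_n(Cq_n)(\omega)\,q_n\in H_\C$. Then $\int|k|^2dm=\operatorname{tr}Q<\infty$ and $(Cq)(\omega)=(q,k(\omega))$. Consequently
\[
(q,W_sk(\omega))=e^{is\theta(\omega)}(q,k(\omega))\quad\text{for almost all }\omega.
\]
Use this for $q=q_n$ and rational $s$, and then use continuity in $s$. For almost all $\omega$ we obtain $W_sk(\omega)=e^{is\theta(\omega)}k(\omega)$ for every $s$, so either $k(\omega)=0$ or $k(\omega)/|k(\omega)|\in V_E$. The image $\Pi$ of $|k|^2m$ under $k/|k|$ satisfies $(Qq,q)=\int|(q,v)|^2\Pi(dv)$.

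Conversely, for any finite $\Pi$ this formula defines a positive operator of trace $\Pi(V_E)$. It satisfies $T_\lambda QT_\lambda^*=\lambda Q$, because $|(q,T_\lambda v)|^2=\lambda|(q,v)|^2$ for $v\in V_E$.
\end{proof}

\begin{cor}\label{criterion}
The generator $E$ of a dilation is an exponent of
\begin{itemize}
\item a full law if and only if $D_E+N_E$ is dense in $H$;
\item a full law without Gaussian part if and only if $D_E$ is dense in $H$;
\item a full Gaussian law if and only if $N_E=H$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{canon}, $M$ is carried by $D_E$, and $(Qq,q)=0$ for $q\perp N_E$. This gives necessity.

For sufficiency, let $\Sigma$ and $\Pi$ charge every point of countable dense subsets of $\partial B_1$ and $V_E$. If $(q,x)=0$ for $M$-almost all $x$, then by continuity $q$ is orthogonal to every $T_\lambda u$ with $u\in\partial B_1$, hence to $D_E$. If $(Qq,q)=0$, then $q\perp N_E$. For the second and third assertions take $\Pi=0$ and $\Sigma=0$ respectively.
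\end{proof}

In $\R^d$, $D_E$ is the spectral subspace for $\re z>1/2$. The corollary then reduces to Sharpe's condition: the spectrum lies in $\re z\ge1/2$, and the eigenvalues on $L$ are semisimple. For $\alpha=E^{-1}$ the half-plane becomes the disc $|z-1|\le1$ with $0$ removed. So \eqref{old} is not sufficient even in the plane, as the eigenvalues $1\pm2i$ show.

In $\R^d$ the Gaussian and Poisson parts of a full stable law also lie in complementary subspaces. This does not persist. Let $E=\frac12+B$, with $B$ the backward shift on $\ell^2$. For $|w|<1$, the vector $(1,w,w^2,\dots)$ is an eigenvector with eigenvalue $\frac12+w$. By the identity theorem, those with $\re w>0$ span a dense subspace, and so do those with $\re w=0$. Hence there is a law with exponent $E$ whose Gaussian and Poisson parts are both full.

\section{The spectral constraint and the generation of stable vectors}

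\begin{theorem}\label{spectrum}
Let $\dim H=\infty$. Let $F\subset\C$ be closed, possibly empty, invariant under conjugation and contained in a vertical strip. The following are equivalent.
\begin{itemize}
\item[(a)] $F$ is the spectrum of an exponent of a full law on $H$.
\item[(b)] Every bounded connected component of $F$ meets $\{\re z\ge1/2\}$.
\item[(c)] $F$ is the spectrum of an exponent of a full law on $H$ without Gaussian part.
\end{itemize}
If $F$ is compact and nonempty, the exponent in (c) can be taken bounded.
\end{theorem}

\begin{theorem}\label{gauss}
Let $\dim H=\infty$, and let $F\subset\C$ be compact, nonempty and invariant under conjugation. Then $F$ is the spectrum of a bounded exponent of a full Gaussian law on $H$ if and only if every relatively open and closed subset of $F$ either lies in $L$ or meets $L$ in an infinite set.
\end{theorem}

Condition (b) is analogous to Kitai's theorem \cite{Kitai} that each component of the spectrum of a hypercyclic operator meets the unit circle, and our proof of necessity follows that model. Shkarin \cite{Shk} proved the converse of Kitai's theorem by compact perturbations. Here we need square-integrable orbits and unbounded generators, and we use a different construction.

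\subsection*{Necessity}

Let $F_1$ be a nonempty, compact, relatively open subset of $F=\Spec(E)$. Its Riesz projection $P\ne0$ on $H_\C$ commutes with $T_\lambda$. The restriction $E_1$ of $E$ to the range of $P$ is bounded and has spectrum $F_1$ \cite[Sect.~IV.1]{EN}.

Assume (a), and suppose that a bounded component of $F$ lies in $\{\re z<1/2\}$. By the \v Sura-Bura theorem, a compact component of a locally compact Hausdorff space has a basis of compact open neighbourhoods. So we can take $F_1\subset\{\re z<a\}$ for some $a<1/2$. The spectral radius formula gives $|\lambda^{-E_1}|\le c\lambda^{-a}$ for $\lambda\le1$. Therefore
\[
|P|\,|T_\lambda x|\ge|T_\lambda Px|\ge c^{-1}\lambda^a|Px|\qquad(\lambda\le1,\ x\in H_\C).
\]
Since $\int_0^1\lambda^{2a-2}d\lambda=\infty$, $P$ vanishes on $D_E$. Since $|T_\lambda v|=\lambda^{1/2}$ for $v\in V_E$, $P$ vanishes on $V_E$. As $V_E$ is invariant under conjugation, $P$ vanishes on $N_E$. Corollary \ref{criterion} now gives $P=0$, a contradiction. Thus (a) implies (b).

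In Theorem \ref{gauss} we have $N_E=H$, so the vectors $Pv$, $v\in V_E$, span a dense subspace of the range of $P$. Each is zero or an eigenvector of $E_1$ with eigenvalue in $F_1\cap L$. If this set is finite, then $\prod_{z\in F_1\cap L}(E_1-z)=0$, and the spectral mapping theorem gives $F_1\subset L$.

\subsection*{Sufficiency}

Clearly (c) implies (a). Assume (b). By Corollary \ref{criterion}, it is enough to construct a generator $E$ with spectrum $F$ and with $D_E$ dense. We work on shrinking neighbourhoods of $F$ and then pass to a weighted projective limit. All spaces are complex until Step 5.

\medskip\noindent\emph{Step 1: spaces attached to neighbourhoods of $F$.}
Fix $R>1$ with $F\subset\{|\re z|<R-1\}$, and put
\[
\Delta_n^\pm=\{|\re z|<R,\ \pm\im z>n\},\qquad
\Omega_n=\{\operatorname{dist}(z,F)<1/n\}\cup\Delta_n^+\cup\Delta_n^-.
\]
If $F$ is compact and nonempty, omit the two half-strips. The open sets $\Omega_n$ decrease, and each $\zeta\notin F$ is at positive distance from $\Omega_n$ for large $n$.

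Let $A^2(\Omega_n)$ be the Bergman space of square-integrable holomorphic functions on $\Omega_n$. Let $Z_n$ be its dual, a separable Hilbert space with norm $p_n$. The evaluation $\delta_z\in Z_n$ depends holomorphically on $z\in\Omega_n$. It is nonzero because $e^{z^2}\in A^2(\Omega_n)$.

A bounded holomorphic function $\phi$ on $\Omega_n$ acts on $Z_n$ by the transpose of multiplication. This action has norm at most $\sup|\phi|$, and $\phi\,\delta_z=\phi(z)\delta_z$. Let $T_\lambda$ be the action of $\lambda^z$. It is a strongly continuous group, by dominated convergence and reflexivity, and $|T_\lambda|\le\max(\lambda,1/\lambda)^R$. For $\zeta\notin\overline{\Omega_n}$, the resolvent of its generator is the action of $(\zeta-z)^{-1}$.

The transposes of the restriction maps are contractions $Z_{n+1}\to Z_n$. They preserve evaluations and commute with these actions. Let $\mathcal Z$ be the space of sequences $x=(x_n)$, $x_n\in Z_n$, compatible with these maps. Write $p_n(x)=p_n(x_n)$, so that $p_1\le p_2\le\cdots$. For $z\in F$, the evaluation $\delta_z$ defines an element of $\mathcal Z$. Finally put
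\[
r_n(x)^2=p_n(x)^2+\int_0^1p_n(T_\lambda x)^2\frac{d\lambda}{\lambda^2},\qquad
\mathcal D=\{x\in\mathcal Z:r_n(x)<\infty\text{ for all }n\}.
\]
Again $r_1\le r_2\le\cdots$.

\medskip\noindent\emph{Step 2: the image of $\mathcal D$ is dense in every $Z_n$.}
We combine the use of holomorphic fields of eigenvectors, as in \cite{GS}, with a Mittag-Leffler argument.

The space $\mathcal D_m=\{x\in Z_m:r_m(x)<\infty\}$ is a Hilbert space under $r_m$, complete by Fatou's lemma. For $z\in\Omega_m$ with $\re z>1/2$,
\[
r_m(\delta_z)^2=p_m(\delta_z)^2\Big(1+\frac1{2\re z-1}\Big).
\]
On this set $z\mapsto\delta_z$ is thus locally bounded in $\mathcal D_m$ and holomorphic in $Z_m$. The continuous functionals on $Z_m$ restrict to a dense subspace of the dual of $\mathcal D_m$, so the map is holomorphic in $\mathcal D_m$.

Fix $n$ and a component $U$ of $\Omega_n$. We claim that $U$ contains a half-strip $\Delta_n^\pm$ or a point $z_1\in F$ with $\re z_1\ge1/2$. Indeed, if $U$ contains no half-strip, it contains a point of $F$, and hence a whole component of $F$. That component is bounded, since otherwise it would meet a half-strip. Then (b) provides $z_1$.

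For $m\ge n$ define, in the two cases respectively,
\[
O_m=\Delta_m^\pm\cap\{\re z>1/2\}\quad\text{or}\quad O_m=\{|z-z_1|<1/m\}\cap\{\re z>1/2\}.
\]
These sets are nonempty, open, convex and decreasing, and $O_m\subset U\cap\Omega_m$. By the identity theorem and the Hahn--Banach theorem, each $\delta_z$ with $z\in O_m$ is an $r_m$-limit of finite combinations of evaluations at points of $O_{m+1}$.

Let $z\in O_n$ and $\eta>0$. Start from $y_n=\delta_z$, and choose successively finite combinations $y_{m+1}$ of evaluations at points of $O_{m+1}$ with
\[
r_m(y_{m+1}-y_m)<\eta2^{-m}\qquad(m\ge n).
\]
For each $k$, the sequence $(y_m)_{m\ge\max(k,n)}$ is Cauchy in $\mathcal D_k$. The limits are compatible and define $x\in\mathcal D$ with $p_n(x_n-\delta_z)\le\eta$.

It follows that a function in $A^2(\Omega_n)$ annihilated by the image of $\mathcal D$ vanishes on $O_n$, hence on $U$. Since $U$ was arbitrary, the function is zero. This proves density.

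\medskip\noindent\emph{Step 3: a Hilbert norm that preserves the approximations.}
Let $(z_j)$ be a dense sequence in $F$, and put $x^j=\delta_{z_j}\in\mathcal Z$. If $F$ is empty, let every $x^j$ be one fixed nonzero element of $\mathcal D$. By Step 2 there are $x^{jk}\in\mathcal D$ with $p_k(x^{jk}-x^j)\le1/k$. Choose $0<\varepsilon_n\le2^{-n}$ such that
\begin{equation}\label{weights}
\varepsilon_np_n(x^j)^2\le2^{-n},\qquad\varepsilon_nr_n(x^{jk})^2\le2^{-n}\qquad(j,k\le n).
\end{equation}
Define
\[
\mathcal H=\Big\{x\in\mathcal Z:|x|^2:=\sum_n\varepsilon_np_n(x)^2<\infty\Big\}.
\]
This is a closed subspace of a weighted orthogonal sum of the $Z_n$. So it is a separable Hilbert space, and $T_\lambda$ acts on it as a strongly continuous group.

Let $D$ be the set of $x\in\mathcal H$ with $\int_0^1|T_\lambda x|^2\lambda^{-2}d\lambda<\infty$, and let $H_0$ be its closure. By \eqref{weights}, $x^j\in\mathcal H$ and $x^{jk}\in D$. For $n\ge j$ and every $k$,
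\[
\varepsilon_np_n(x^{jk}-x^j)^2\le4\cdot2^{-n}.
\]
For $k\le n$ this follows from \eqref{weights}, and for $k>n$ it follows from $p_n\le p_k$. For each fixed $n$ the left side tends to $0$ as $k\to\infty$. By dominated convergence $x^{jk}\to x^j$ in $\mathcal H$. Thus every $x^j$ lies in $H_0$, and in particular $H_0\ne\{0\}$.

\medskip\noindent\emph{Step 4: the spectrum.}
Every bounded operator on $\mathcal H$ that commutes with the group preserves $D$, and hence $H_0$. In particular the group restricts to $H_0$. Let $E$ be the generator of this restriction. Then $D_E=D$ is dense in $H_0$. Each $z_j$ is an eigenvalue of $E$, so $F\subset\Spec(E)$.

Let $\zeta\notin F$, and choose $N$ with $d=\operatorname{dist}(\zeta,\Omega_N)>0$. Since the $p_n$ increase, deleting the first $N-1$ coordinates identifies $\mathcal H$, up to an equivalent norm, with the space of compatible sequences in the weighted sum of the $Z_n$, $n\ge N$. On that sum the action of $(\zeta-z)^{-1}$ has norm at most $1/d$, and it is the resolvent of the generator at $\zeta$. It preserves compatibility and commutes with the group, so it preserves $H_0$. Its restriction to $H_0$ is therefore $(\zeta-E)^{-1}$. Hence $\Spec(E)=F$.

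If $F$ is compact and nonempty, the function $z$ is bounded on $\Omega_1$, so $E$ is bounded.

\medskip\noindent\emph{Step 5: return to a real space.}
Regard $H_0$ as a real Hilbert space. Its complexification is the sum of $H_0$ and its conjugate space, so the spectrum becomes $F\cup\{\bar z:z\in F\}=F$. An orthogonal sum of countably many copies is infinite-dimensional, has the same spectrum, and still has $D_E$ dense. This proves Theorem \ref{spectrum}.

\medskip\noindent\emph{The Gaussian case.}
Assume the condition of Theorem \ref{gauss}, and let $\mathcal N\subset\mathcal Z$ be the span of the $\delta_w$ with $w\in F\cap L$. We claim that for $z\in F$ and every $n$, $\delta_z$ lies in the $p_n$-closure of $\mathcal N$.

This is trivial for $z\in L$. Otherwise let $U$ be the component of $\Omega_n$ containing $z$. The set $U\cap F$ is compact, relatively open in $F$, and not contained in $L$. So $U\cap F\cap L$ is infinite and has an accumulation point in $U$. The identity theorem and the Hahn--Banach theorem prove the claim.

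Now repeat Step 3 with $x^{jk}\in\mathcal N$, and with $p_n$ in place of $r_n$ in \eqref{weights}. The mean value inequality gives $p_n(\delta_w)\le n$ for $w\in F$, so each such $\delta_w$ belongs to $\mathcal H$. Let $H_0$ be the closed span of all eigenvectors in $\mathcal H$ with eigenvalue on $L$. It contains every $x^j$, and it is preserved by all bounded operators commuting with the group. Steps 4 and 5 then give a bounded $E$ with spectrum $F$ and $N_E=H$. Corollary \ref{criterion} completes the proof of Theorem \ref{gauss}. \qed

\section{Conclusion}

In infinite dimension, stability does not imply the existence of an exponent. When there is an exponent, the only restriction that it places on the spectrum of a generator is that each bounded component reach the half-plane $\re z\ge1/2$. Two cases stand out.

\begin{itemize}
\item \emph{Totally disconnected spectrum.} The whole spectrum then lies in $\re z\ge1/2$. This covers matrices, compact perturbations of scalar operators, and generators with compact resolvent.

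\item \emph{General spectrum.} Condition \eqref{old} is not necessary. By Theorem \ref{spectrum}, the index $\alpha=E^{-1}$ of a full law without Gaussian part can have spectrum $[2,100]$, or the whole unit circle. The exponent can also have spectrum $[0,1]$, in which case it has no bounded inverse.
\end{itemize}

The value $2$ also ceases to signal a Gaussian law: the choice $F=\{1/2\}$ gives a full law without Gaussian part for which $\Spec(\alpha)=\{2\}$. We have not determined the spectra of unbounded exponents of purely Gaussian laws, nor treated general Banach spaces.

\end{document}
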